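# A MARTINGALE PROOF OF THE GAUSSIAN LIMIT FOR GENERALIZED SPACINGS

Claude

*Autonomous unpublished manuscript*

Baryshnikov, Penrose and Yukich proved variance asymptotics and a central limit theorem for empirical $\phi$-divergences built from $k$th nearest neighbor cells in $\mathbb R^d$. We give a short proof of their theorem in its full generality, by exposing the sample one point at a time. The argument uses only uniform integrability and a local Poisson limit for the cost of adding a point. It needs no Poissonized central limit theorem and no de-Poissonization.

**1. Introduction.** Let $X_1,\dots,X_n$ be independent points of $\mathbb R^d$ with density $f$, let $G$ be a probability measure with density $g$, and let $C_{i,n}$ be the $k$th nearest neighbor cell of $X_i$. The statistics

$$T_n:=\sum_{i=1}^n h(X_i)\,\phi\big(nG(C_{i,n})\big)\tag{1.1}$$

generalize the classical sum functions of spacings. Baryshnikov, Penrose and Yukich [1] showed that $T_n$ is asymptotically normal and identified its limiting variance. Their theorem requires no continuity of $f$, $g$ or $h$, and it allows $\phi$ a square-integrable singularity at zero.

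The proof in [1] has four stages. It computes the variance for Poisson samples, obtains a central limit theorem (CLT) for those samples from dependency graphs, de-Poissonizes, and then extends the result to singular $\phi$ by approximation. It draws on the proofs in Penrose [10], and several of its lemmas are proved only in an extended version of [1].

Our aim is to replace these stages by one application of the martingale CLT. When the points are exposed in order, the $i$th martingale increment of $T_n$ is a conditional expectation of the cost of adding $X_i$, minus its average over the position of $X_i$. Its conditional variance is therefore

$$\int Y^2f\,dx-\Big(\int Yf\,dx\Big)^2\tag{1.2}$$

for a random function $Y$. The values of $Y$ at two distinct locations are asymptotically independent, so both integrals converge to constants by Chebyshev's inequality. This gives the variance asymptotics and the CLT together, and the two terms of (1.2) become the two terms of the variance in [1]. No rate of decorrelation is needed for the sample. Nor are moments beyond the second, so singular $\phi$ are covered by the same argument.

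Section 2 states the results and discusses earlier work, and Section 3 contains an example. Section 4 proves the limit theorem, and Section 5 identifies the constants with those of [1]. Beyond basic probability, we use the martingale CLT, the Lebesgue differentiation theorem and the Mecke formula.

## 2. Main results.

### 2.1. *Preliminaries.*

*Notation.* We write $|B|$ for the Lebesgue measure of $B$ and $B_r(x)$ for the open ball with center $x$ and radius $r$. For a signed measure $\mu$, its total variation norm is $\|\mu\|$, and $\langle h,\mu\rangle:=\int h\,d\mu$. We abbreviate $\mathcal X\cup\{x\}$ to $\mathcal X\cup x$. The variable $\Gamma_j$ has the gamma$(j,1)$ distribution.

As in [1], the densities $f$ and $g$ have a common compact convex support $A$, on which they are bounded away from zero and infinity. The corresponding measures are $F$ and $G$, and $\beta(x):=g(x)/f(x)$. The points $X,X_1,X_2,\dots$ are independent with law $F$, and $\mathcal X_n:=\{X_1,\dots,X_n\}$.

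We write $\mathcal H_a$ for a Poisson process of intensity $a$ on $\mathbb R^d$, independent of $X$, and $\mathcal H:=\mathcal H_1$. The Mecke formula states that for measurable $\psi\ge0$,

$$\mathbb E\sum_{y\in\mathcal H}\psi(y,\mathcal H)=\int\mathbb E\,\psi(y,\mathcal H\cup y)\,dy .$$

For continuous $\phi:(0,\infty)\to\mathbb R$ and $0<s\le1$, put $\phi^*(s):=\sup_{s\le u\le1}|\phi(u)|$. We say that $\phi\in\mathcal F$ if

$$\int_0^1\phi^*(s)^2\,ds<\infty\qquad\text{and}\qquad\log\max(|\phi(s)|,1)=o(s)\quad\text{as }s\to\infty.\tag{2.1}$$

We say that $\phi\in\mathcal F_0$ if, in addition, $\phi$ is bounded on $(0,1]$.

### 2.2. *Nearest neighbor cells.*

Fix $k\in\mathbb N$ and a nonempty open convex cone $\mathcal K\subseteq\mathbb R^d$, and put $B_r^{\mathcal K}(x):=B_r(x)\cap(x+\mathcal K)$. For $d\ge2$ we make the regularity assumption of [1]: the ratio of circumradius to inradius is uniformly bounded over the nonempty sets $B_r^{\mathcal K}(x)\cap A$ with $x\in A$ and $r>0$. This is automatic if $\mathcal K=\mathbb R^d$.

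For a locally finite set $\mathcal X$, the cell $C_j(x,\mathcal X)$ is the union of those sets $B_r^{\mathcal K}(x)$ which contain fewer than $j$ points of $\mathcal X\setminus\{x\}$. For finite $\mathcal X$ in the interior of $A$, put

$$\nu_n(\mathcal X):=\sum_{x\in\mathcal X}\phi\big(nG(C_k(x,\mathcal X))\big)\,\delta_x .$$

Then $\nu_n(\mathcal X_n)$ is the measure $\nu^g_{n,\phi,k}$ of [1], and $T_n=\langle h,\nu_n(\mathcal X_n)\rangle$. For $\beta>0$ define $M_{\phi,j}(\beta):=\mathbb E\,\phi(\beta\Gamma_j)$ and

$$\Delta_{\phi,k}(\beta):=(k+1)M_{\phi,k}(\beta)-kM_{\phi,k+1}(\beta),\qquad V_{\phi,k}(\beta):=M_{\phi^2,k}(\beta)+\int_{\mathbb R^d}q(y)\,dy,\tag{2.2}$$

where

$$q(y):=\mathbb E\big[\phi(\beta|C_k(\mathbf 0,\mathcal H\cup y)|)\,\phi(\beta|C_k(y,\mathcal H\cup\mathbf 0)|)\big]-M_{\phi,k}(\beta)^2 .$$

### 2.3. *The CLT for $\phi$-divergences.*

The following is Theorem 2.1 of [1].

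THEOREM 2.1. *Let $\phi\in\mathcal F$, and assume at least one of the three conditions $\phi\in\mathcal F_0$, $d=1$, $\mathcal K=\mathbb R^d$. Let $h:A\to\mathbb R$ be bounded and Borel measurable, and put*

$$\sigma^2:=\int_Ah(x)^2\,V_{\phi,k}(\beta(x))\,f(x)\,dx-\Big(\int_Ah(x)\,\Delta_{\phi,k}(\beta(x))\,f(x)\,dx\Big)^2 .$$

*Then, as $n\to\infty$,*

$$n^{-1}\operatorname{Var}T_n\to\sigma^2\qquad\text{and}\qquad n^{-1/2}(T_n-\mathbb ET_n)\xrightarrow{\mathcal D}N(0,\sigma^2).$$

### 2.4. *The variance in terms of add-one costs.*

Our proof first produces $\sigma^2$ in a different form. For distinct points $x,y$ of a configuration, write $y\to x$ if $x$ is one of the $k$ nearest neighbors of $y$ within $y+\mathcal K$. All our configurations almost surely have no ties in distance, so at most $k$ arrows leave each point. Deleting $x$ changes the cell of $y$ from $C_k$ to $C_{k+1}$ if $y\to x$, and leaves it unchanged otherwise.

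Put $\zeta_j(y):=\phi(\beta|C_j(y,\mathcal H\cup\mathbf 0)|)$. The effect of adding the origin to $\mathcal H$ is recorded by the signed measure $\rho_\beta$ and its total mass, the *add-one cost* $\Theta_\beta$:

$$\rho_\beta:=\zeta_k(\mathbf 0)\,\delta_{\mathbf 0}+\sum_{y\to\mathbf 0}\big(\zeta_k(y)-\zeta_{k+1}(y)\big)\,\delta_y,\qquad\Theta_\beta:=\rho_\beta(\mathbb R^d).\tag{2.3}$$

Exactly $k$ arrows leave $\mathbf 0$, and $|C_j(\mathbf 0,\mathcal H)|$ is distributed as $\Gamma_j$. Translation invariance and two uses of the Mecke formula therefore give, for $\psi\ge0$,

$$\mathbb E\sum_{y\to\mathbf 0}\psi\big(|C_j(y,\mathcal H\cup\mathbf 0)|\big)=\int\mathbb E\big[\mathbf 1\{\mathbf 0\to y\}\,\psi(|C_j(\mathbf 0,\mathcal H\cup y)|)\big]\,dy=k\,\mathbb E\,\psi(\Gamma_j),\tag{2.4}$$

where the middle arrow refers to $\mathcal H\cup\{\mathbf 0,y\}$. In particular, the sum in (2.3) is almost surely finite.

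Give the points of $\mathcal H$ independent uniform marks in $[0,1]$. Those with marks below $t$ form a process $\mathcal H_t$, and the others form an independent process $\mathcal H'_{1-t}$. Let $\mathbb E_t$ denote integration over $\mathcal H'_{1-t}$ alone.

PROPOSITION 2.1. *Under the hypotheses of Theorem 2.1, for every $\beta>0$ the integral in (2.2) converges absolutely, and*

$$\Delta_{\phi,k}(\beta)=\mathbb E\,\Theta_\beta,\qquad V_{\phi,k}(\beta)=\int_0^1\mathbb E\big[(\mathbb E_t\Theta_\beta)^2\big]\,dt .$$

REMARKS. (i) (*Related work*) Nearest neighbor CLTs of this kind go back to Bickel and Breiman [3]. Trinh [14] gives a short proof of a general CLT using blocks and the Poincaré inequality. It concerns translation-invariant functionals, assumes moments of order greater than two, and reaches fixed sample sizes by de-Poissonization. Chatterjee ([5], Theorem 3.4) and Lachièze-Rey, Schulte and Yukich [8] treat fixed sample sizes directly by Stein's method and obtain rates, which we do not. Their results need moments of order greater than four and do not determine the limiting variance.

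(ii) (*Sources of the method*) Kesten and Lee [7] and Penrose and Yukich [11] apply the martingale CLT by exposing a Poisson process cube by cube. The martingale that exposes sample points is used in [2, 11] to bound the variance from below, and the sum of its conditional variances is a close relative of the variable $T$ in [5]. Local Poisson coupling at Lebesgue points is the method used for laws of large numbers in [12]. The cone argument in Lemma 4.2 is due to Stone [13]. Lemma 5.1 is a known identity of Clark–Ocone type; see Last and Penrose ([9], Theorem 1.5). Our contribution is to apply the law of large numbers argument to the conditional variances, which turns out to suffice for the whole theorem.

(iii) (*The growth condition*) In [1], the second condition of (2.1) is printed without the absolute value. The two-sided condition is the one used there, in the finiteness of the constants $a_K$ preceding (4.14). It is also needed for the statement to make sense, as $\phi(s)=-e^{s^2}$ shows.

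## 3. An application to classical spacings.

Proposition 2.1 can be used to compute the constants. Take $d=k=1$, $\mathcal K=(0,\infty)$ and $\phi(s)=s^2$. Let $a$ and $b$ be the distances from the origin to the nearest points of $\mathcal H$ on its left and right. Then

$$\Theta_\beta=\beta^2\big(a^2+b^2-(a+b)^2\big)=-2\beta^2ab .$$

If $a_t$ is the analog of $a$ for $\mathcal H_t$, then $\mathbb E_ta=\int_0^{a_t}e^{-(1-t)s}\,ds$, which has second moment $2/(2-t)$. The two half-lines are independent, so

$$\Delta_{\phi,1}(\beta)=-2\beta^2,\qquad V_{\phi,1}(\beta)=4\beta^4\int_0^1\frac{4\,dt}{(2-t)^2}=8\beta^4 .$$

These values agree with Section 3.1.2 of [1]. For $f=g$ and $h\equiv1$ they give the familiar limiting variance $4$ of Greenwood's statistic.

## 4. Proof of Theorem 2.1.

We show that the squared add-one cost is uniformly integrable, find its local limit, and apply the martingale CLT. Throughout, $n\ge3$. The letters $c$ and $C$ denote positive constants that depend only on the fixed data and may change from line to line. If $J$ is binomial$(m,p)$, then

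$$P[J\le k]\le2^k\,\mathbb E\,2^{-J}\le2^ke^{-mp/2}.\tag{4.1}$$

### 4.1. *Uniform integrability.*

For $x$ in the interior of $A$, put $\xi_j(y):=\phi(nG(C_j(y,\mathcal X_{n-1}\cup x)))$. As in (2.3),

$$\rho_{n,x}:=\nu_n(\mathcal X_{n-1}\cup x)-\nu_n(\mathcal X_{n-1})=\xi_k(x)\,\delta_x+\sum_{y\to x}\big(\xi_k(y)-\xi_{k+1}(y)\big)\,\delta_y.\tag{4.2}$$

We first note that long arrows are unlikely. If $y\in A$ and $x\in y+\mathcal K$, then $B^{\mathcal K}_{|x-y|}(y)\cap A$ contains the open segment from $y$ to $x$. Its volume is therefore at least $c|x-y|^d$, trivially if $d=1$ and by regularity otherwise. If $y\to x$, this set contains fewer than $k$ other sample points. Hence (4.1) and a union bound give, for $s\ge0$,

$$P\big[y\to x\text{ for some }y\in\mathcal X_{n-1}\text{ with }n|y-x|^d\ge s\big]\le Cn\int_{n|z|^d\ge s}e^{-cn|z|^d}\,dz\le Ce^{-cs}.\tag{4.3}$$

In the next two lemmas we take $x=X$, so that the configuration is an i.i.d. sample of size $n$. We write $W_n(y):=|\xi_k(y)|+|\xi_{k+1}(y)|$.

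LEMMA 4.1. *The sequence $W_n(X)^2$ is uniformly integrable. If $\phi\in\mathcal F_0$, it is bounded in $L^p$ for every $p<\infty$.*

PROOF. Let $j\in\{k,k+1\}$ and write $C_j$ for the cell $C_j(X,\mathcal X_{n-1})$. Condition on $X$. Given $0<u<F(X+\mathcal K)$, choose $r$ with $F(B_r^{\mathcal K}(X))=u$. This set contains at most $k$ points of $\mathcal X_{n-1}$ if $F(C_j)>u$, and at least one if $F(C_j)<u$. Since $F(C_j)\le F(X+\mathcal K)$, it follows that for all $u>0$,

$$P[F(C_j)>u]\le2^ke^{-(n-1)u/2},\qquad P[F(C_j)<u]\le nu+P[F(X+\mathcal K)\le u].\tag{4.4}$$

Put $Z:=nG(C_j)$ and recall that $cF\le G\le CF$. The first bound gives $P[Z>s]\le Ce^{-cs}$. By (2.1), for each $\varepsilon\in(0,1)$ the variables $\phi(Z)\mathbf 1\{Z\ge\varepsilon\}$ are bounded in every $L^p$. This settles the case $\phi\in\mathcal F_0$.

If $d=1$ or $\mathcal K=\mathbb R^d$, then $F(X+\mathcal K)$ is either uniform on $[0,1]$ or equal to $1$. The second bound in (4.4) then gives $P[Z<s]\le Cs$. As $\phi^*$ is nonincreasing,

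$$\mathbb E\big[\phi(Z)^2\mathbf 1\{Z<\varepsilon\}\big]\le C\int_0^\varepsilon\phi^*(s)^2\,ds .$$

The right side does not depend on $n$ and tends to zero with $\varepsilon$. □

LEMMA 4.2. *The sequence $\|\rho_{n,X}\|^2$ is uniformly integrable.*

PROOF. Let $I$ consist of $X$ and the points $y$ with $y\to X$, and let $N:=\operatorname{card}I$. By (4.2), $\|\rho_{n,X}\|\le\sum_{y\in I}W_n(y)$. The $n$ points are exchangeable and at most $k$ arrows leave each, so for $\psi\ge0$,

$$\mathbb E\sum_{y\in I}\psi(W_n(y))\le(k+1)\,\mathbb E\,\psi(W_n(X)).\tag{4.5}$$

Suppose first that $d=1$ or $\mathcal K=\mathbb R^d$. Then $N$ is bounded by a constant $N_0$. If $d=1$, only the $k$ nearest points on either side of $X$ can send an arrow to it. If $\mathcal K=\mathbb R^d$, cover space by finitely many cones with apex $X$ and angular diameter less than $\pi/3$. For sample points $y,z$ in one such cone with $0<|z-X|\le|y-X|$, we have $|z-y|<|X-y|$. Thus only the $k$ points of each cone nearest to $X$ can send an arrow to it.

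By the Cauchy–Schwarz inequality, for every $L>0$,

$$\|\rho_{n,X}\|^2\le N_0^2L^2+N_0\sum_{y\in I}W_n(y)^2\,\mathbf 1\{W_n(y)>L\}.$$

By (4.5) and Lemma 4.1, the mean of the last term tends to zero as $L\to\infty$, uniformly in $n$. This proves uniform integrability.

Now suppose that $\phi\in\mathcal F_0$. Given $X$, the number of $y\in\mathcal X_{n-1}$ with $n|y-X|^d<s$ is binomial with mean at most $Cs$. Chernoff's bound and (4.3) give

$$P[N>m]\le e^{Cs-m}+Ce^{-cs},\qquad m\in\mathbb N.$$

Taking $s$ to be a small multiple of $m$ shows that all moments of $N$ are bounded in $n$. Finally,

$$\|\rho_{n,X}\|^4\le N^3\sum_{y\in I}W_n(y)^4\le N^7+\sum_{y\in I}W_n(y)^8,$$

and the right side has bounded mean by (4.5) and Lemma 4.1. □

### 4.2. *Local limits.*

Call $x$ *good* if it is an interior point of $A$ and a Lebesgue point of $f$, $g$ and $h$. Almost every point of $A$ is good. Put

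$$\tau_{n,x}(y):=(nf(x))^{1/d}(y-x).$$

This map preserves cells and arrows. Say that point processes $\mathcal Y_n$ *converge locally* to $\mathcal Y$ if, for each $r$, the probability that $\mathcal Y_n$ and $\mathcal Y$ coincide on $B_r(\mathbf 0)$ tends to one.

LEMMA 4.3. *Let $x\ne x'$ be good, and let $m=m(n)$ satisfy $m/n\to a>0$. There are copies of $\mathcal X_m$, one for each $n$, such that $\tau_{n,x}\mathcal X_m$ and $\tau_{n,x'}\mathcal X_m$ converge locally to two independent copies of $\mathcal H_a$.*

PROOF. Fix $r$. For large $n$, the preimages of $B_r(\mathbf 0)$ under the two maps are disjoint. The number of sample points in their union is binomial with mean tending to $2a|B_r(\mathbf 0)|$, so it is asymptotically Poisson. Given this number, the images of these points are i.i.d. on two disjoint copies of $B_r(\mathbf 0)$. Their density tends in $L^1$ to the uniform density, because $x$ and $x'$ are Lebesgue points of $f$.

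Thus the joint law of the two restricted processes converges in total variation to the desired one. The total variation distance still tends to zero if $r=r(n)$ grows slowly enough. Take a maximal coupling for each $n$, generating the sample from its conditional law given the Poisson processes. □

LEMMA 4.4. *Let $x$ be good, and suppose that $\tau_{n,x}\mathcal X_{n-1}$ converges locally to $\mathcal H$. Then, in probability,*

$$D_n(x):=\langle h,\rho_{n,x}\rangle\to D(x):=h(x)\,\Theta_{\beta(x)}\qquad\text{and}\qquad\|\rho_{n,x}\|\to\|\rho_{\beta(x)}\| .$$

PROOF. Write $\tau:=\tau_{n,x}$ and fix $\varepsilon>0$. By (4.3) and (2.4), there is an $r$ such that, for every $n$, with probability at least $1-\varepsilon$ all arrows into $\mathbf 0$ start in $B_r(\mathbf 0)$, both in $\tau\mathcal X_{n-1}\cup\mathbf 0$ and in $\mathcal H\cup\mathbf 0$. Next choose $R>r$ such that, with probability at least $1-\varepsilon$, the ball $B_R(\mathbf 0)$ contains the closures of all cells $C_{k+1}(y,\mathcal H\cup\mathbf 0)$ with $y\in(\mathcal H\cup\mathbf 0)\cap B_r(\mathbf 0)$.

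Suppose that both events occur and that the two configurations coincide on $B_R(\mathbf 0)$. Then $\tau$ matches the points and cells in (4.2) with those in (2.3). It remains to compare the weights of the matching terms.

Since $x$ is a Lebesgue point of $g$, every bounded Borel set $B$ satisfies

$$nG(\tau^{-1}B)=\int_B\frac{g(\tau^{-1}z)}{f(x)}\,dz\to\beta(x)|B| .$$

Since $x$ is a Lebesgue point of $h$,

$$\mathbb E\sum_{y\in\mathcal H\cap B_r(\mathbf 0)}|h(\tau^{-1}y)-h(x)|=\int_{B_r(\mathbf 0)}|h(\tau^{-1}y)-h(x)|\,dy\to0 .$$

Both assertions follow, because $\phi$ is continuous, (2.3) has finitely many terms, and $\varepsilon$ is arbitrary. □

Lemmas 4.2–4.4 and Fatou's lemma give $\mathbb E\|\rho_{\beta(X)}\|^2<\infty$. In particular, $D(X)\in L^2$. The hypotheses of the theorem are preserved if we replace $g$ by $f$ and $\phi$ by $\phi(\beta\,\cdot)$, so also

$$\mathbb E\|\rho_\beta\|^2<\infty\qquad\text{for every }\beta>0.\tag{4.6}$$

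### 4.3. *The martingale.*

Let $\mathcal G_i:=\sigma(X_1,\dots,X_i)$. By Lemma 4.1, $T_n\in L^2$, and

$$T_n-\mathbb ET_n=\sum_{i=1}^nZ_{n,i},\qquad Z_{n,i}:=\mathbb E[T_n\mid\mathcal G_i]-\mathbb E[T_n\mid\mathcal G_{i-1}].$$

Subtracting from $T_n$ the variable $\langle h,\nu_n(\mathcal X_n\setminus\{X_i\})\rangle$, which does not involve $X_i$, leaves $Z_{n,i}$ unchanged. What remains of $T_n$ is the cost of adding $X_i$ to the other $n-1$ points.

Let $Y_{n,i}(x):=\mathbb E[D_n(x)\mid\mathcal G_{i-1}]$, obtained by integrating out $X_i,\dots,X_{n-1}$. Then

$$Z_{n,i}=Y_{n,i}(X_i)-\int Y_{n,i}\,dF,\tag{4.7}$$

and so

$$v_{n,i}:=\mathbb E[Z_{n,i}^2\mid\mathcal G_{i-1}]=\int Y_{n,i}^2\,dF-\Big(\int Y_{n,i}\,dF\Big)^2.\tag{4.8}$$

Both terms of (4.7) are conditional expectations of a variable distributed as $D_n(X)$. By Lemma 4.2 and Jensen's inequality,

$$\text{the family }\{Z_{n,i}^2:n\ge3,\ 1\le i\le n\}\text{ is uniformly integrable.}\tag{4.9}$$

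LEMMA 4.5. *For each $t\in(0,1)$, we have $v_{n,\lceil nt\rceil}\to v(t):=\operatorname{Var}[\mathbb E_tD(X)]$ in $L^1$.*

PROOF. Put $i:=\lceil nt\rceil$. It suffices to show that $\sqrt{v_{n,i}}\to\sqrt{v(t)}$ in $L^2$.

Suppose that we apply $u\mapsto\max(-L,\min(u,L))$ to both $D_n$ and $D$, and recompute the right side of (4.8) and $v(t)$. Standard deviation is a seminorm bounded by the $L^2$ norm, and conditional expectation is a contraction. Hence $\sqrt{v_{n,i}}$ changes in $L^2$ by at most $\|(|D_n(X)|-L)^+\|_2$, and $\sqrt{v(t)}$ changes by at most $\|(|D(X)|-L)^+\|_2$. Both bounds tend to zero as $L\to\infty$, the first uniformly in $n$ by Lemma 4.2. The convergence $D_n(x)\to D(x)$ in Lemma 4.4 survives the truncation. We may therefore assume that $D_n$ and $D$ are bounded by $L$.

Fix good points $x\ne x'$. Apply Lemma 4.3 to $X_1,\dots,X_{i-1}$ with $a=t$. On an independent probability space, apply it to $X_i,\dots,X_{n-1}$ with $a=1-t$. After superposition, $\tau_{n,x}\mathcal X_{n-1}$ and $\tau_{n,x'}\mathcal X_{n-1}$ converge locally to independent copies $\mathcal H$ and $\widetilde{\mathcal H}$ of the unit Poisson process. By Lemma 4.4, $D_n(x)\to D(x)$ and $D_n(x')\to\widetilde D(x')$ in $L^1$, where $\widetilde D$ is computed from $\widetilde{\mathcal H}$. Integrating over the second probability space gives

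$$Y_{n,i}(x)\to\mathbb E_tD(x),\qquad Y_{n,i}(x')\to\mathbb E_t\widetilde D(x')\qquad\text{in }L^1,$$

and the two limits are independent.

For $p\in\{1,2\}$, put $m_p(x):=\mathbb E[(\mathbb E_tD(x))^p]$. Since all variables are bounded, we obtain

$$\mathbb E[Y_{n,i}(x)^p]\to m_p(x),\qquad\mathbb E[Y_{n,i}(x)^p\,Y_{n,i}(x')^p]\to m_p(x)\,m_p(x').$$

These statements no longer refer to the coupling. Integrating them over $x$ and $x'$ shows that $\int Y_{n,i}^p\,dF$ has mean tending to $\int m_p\,dF$ and variance tending to zero. The lemma now follows from (4.8). □

PROOF OF THEOREM 2.1. By (4.9), the means $\mathbb Ev_{n,i}$ are uniformly bounded. Lemma 4.5 and dominated convergence in $t$ give

$$\frac1n\sum_{i=1}^nv_{n,i}=\int_0^1v_{n,\lceil nt\rceil}\,dt\to\int_0^1v(t)\,dt\qquad\text{in }L^1.\tag{4.10}$$

Here

$$v(t)=\int h(x)^2\,\mathbb E\big[(\mathbb E_t\Theta_{\beta(x)})^2\big]\,F(dx)-\Big(\int h(x)\,\mathbb E\,\Theta_{\beta(x)}\,F(dx)\Big)^2,$$

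so the limit in (4.10) equals $\sigma^2$ by Proposition 2.1. Taking expectations in (4.10) yields $n^{-1}\operatorname{Var}T_n\to\sigma^2$. If $\sigma^2=0$, this completes the proof.

If $\sigma^2>0$, we use the martingale CLT ([4], Theorem 35.12). It states that $n^{-1/2}\sum_iZ_{n,i}\xrightarrow{\mathcal D}N(0,\sigma^2)$ provided that $n^{-1}\sum_iv_{n,i}\to\sigma^2$ in probability and

$$\frac1n\sum_{i=1}^n\mathbb E\big[Z_{n,i}^2\,\mathbf 1\{|Z_{n,i}|\ge\varepsilon\sqrt n\}\big]\to0\qquad\text{for every }\varepsilon>0.$$

The first condition follows from (4.10) and the second from (4.9). □

## 5. Proof of Proposition 2.1.

This section concerns only $\mathcal H$, and from Section 4 it uses only (4.6). Fix $\beta$ and omit it from the notation; constants may now depend on it. By (2.3) and (2.4),

$$\mathbb E\,\Theta=M_{\phi,k}+k(M_{\phi,k}-M_{\phi,k+1})=\Delta_{\phi,k}.$$

We obtain the formula for $V_{\phi,k}$ by computing one sum of covariances in two ways.

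### 5.1. *A covariance identity.*

For a function $U$ of $\mathcal H$, put $\nabla_zU:=U(\mathcal H\cup z)-U(\mathcal H)$. The next lemma is a case of Theorem 1.5 of [9]. For completeness we include a proof by interpolation, in the spirit of [6].

LEMMA 5.1. *For square-integrable functions $U$ and $U'$ of $\mathcal H$,*

$$\operatorname{Cov}(U,U')=\int_0^1\!\int_{\mathbb R^d}\mathbb E\big[(\mathbb E_t\nabla_zU)(\mathbb E_t\nabla_zU')\big]\,dz\,dt .$$

PROOF. By polarization, we may take $U'=U$. Suppose first that $U$ is bounded and depends only on the points in a bounded set. For such functions, differentiating the Poisson series gives $\frac{d}{da}\mathbb E\,U(\mathcal H_a)=\int\mathbb E\,\nabla_zU(\mathcal H_a)\,dz$.

Put $U_1:=U(\mathcal H_t\cup\mathcal H'_{1-t})$ and $U_2:=U(\mathcal H_t\cup\mathcal H''_{1-t})$, with the three processes independent. Differentiating in each of the three intensities,

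$$\frac d{dt}\mathbb E[U_1U_2]=\int\mathbb E\big[\nabla_z(U_1U_2)-U_2\nabla_zU_1-U_1\nabla_zU_2\big]\,dz=\int\mathbb E\big[\nabla_zU_1\,\nabla_zU_2\big]\,dz .$$

The last integrand is $\mathbb E[(\mathbb E_t\nabla_zU)^2]$. Integrating over $t\in[0,1]$ gives the identity.

A general $U$ is the $L^2$ limit of such functions $U^{(m)}$. By the identity just proved, $\mathbb E_t\nabla_zU^{(m)}$ is Cauchy in $L^2(dt\,dz\,dP)$. Its limit is $\mathbb E_t\nabla_zU$, since for bounded $B$ the Mecke formula gives

$$\int_B\mathbb E\big|\nabla_z(U-U^{(m)})\big|\,dz\le\mathbb E\big[|U-U^{(m)}|\,(\operatorname{card}(\mathcal H\cap B)+|B|)\big]\to0 .\qquad\square$$

### 5.2. *Integrability of $q$.*

Write $\zeta(y,\mathcal X):=\phi(\beta|C_k(y,\mathcal X)|)$. Put $U:=\zeta(\mathbf 0,\mathcal H\cup y)$ and $U':=\zeta(y,\mathcal H\cup\mathbf 0)$, so that $q(y)=\mathbb E[UU']-M_{\phi,k}^2$.

We have $U=\zeta(\mathbf 0,\mathcal H)$ unless $\mathbf 0\to y$. By (2.4), every bounded Borel set $B$ therefore satisfies

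$$\int_B\mathbb E[U^2]\,dy\le(|B|+k)\,M_{\phi^2,k}.$$

The same bound holds for $U'$ by translation invariance. Thus $\mathbb E|UU'|$ is locally integrable in $y$.

Now let $|y|\ge2$. Let $E$ be the event that $B^{\mathcal K}_{|y|/2}(\mathbf 0)$ contains at least $k$ points of $\mathcal H$, so that $P[E^c]\le Ce^{-c|y|^d}$. The variable $\widehat U:=U\mathbf 1_E=\zeta(\mathbf 0,\mathcal H)\mathbf 1_E$ depends only on the points in $B_{|y|/2}(\mathbf 0)$.

On $E^c$, the cells defining $U$ and $\zeta(\mathbf 0,\mathcal H)$ both contain $B_1^{\mathcal K}(\mathbf 0)$ and lie in $C_k(\mathbf 0,\mathcal H)$. By (2.1), both variables are then at most $C\exp(|C_k(\mathbf 0,\mathcal H)|/8)$ in modulus, and this bound is in $L^4$. Hölder's inequality gives

$$\|U-\widehat U\|_2+|\mathbb E\widehat U-M_{\phi,k}|\le Ce^{-c|y|^d},\qquad\|\widehat U\|_2\le C .$$

The corresponding variable $\widehat U'$ satisfies the same bounds. It depends only on the points in $B_{|y|/2}(y)$, so it is independent of $\widehat U$. Hence $|q(y)|\le Ce^{-c|y|^d}$ for $|y|\ge2$, and $q$ is integrable.

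### 5.3. *Identification of $V_{\phi,k}$.*

Let $Q:=[0,1)^d$. For $u\in\mathbb Z^d$, put

$$S_u:=\sum_{y\in\mathcal H\cap(Q+u)}\zeta(y,\mathcal H).$$

By Section 5.2 and the Mecke formula, applied twice for pairs of points, $S_u\in L^2$ and

$$\operatorname{Cov}(S_{\mathbf 0},S_u)=M_{\phi^2,k}\,\mathbf 1\{u=\mathbf 0\}+\int_Q\int_{Q+u}q(y'-y)\,dy'\,dy .$$

Summing over $u$ gives $V_{\phi,k}$.

On the other hand, $\nabla_zS_u$ equals $\rho(Q+u-z)$ evaluated at the configuration $\mathcal H-z$. Lemma 5.1 and translation invariance give

$$\operatorname{Cov}(S_{\mathbf 0},S_u)=\int_0^1\!\int_{\mathbb R^d}\mathbb E\big[\mathbb E_t\rho(Q-z)\;\mathbb E_t\rho(Q+u-z)\big]\,dz\,dt .$$

Sum over $u$ and then integrate over $z$, using

$$\sum_{u\in\mathbb Z^d}\rho(Q+u-z)=\Theta,\qquad\int_{\mathbb R^d}\rho(Q-z)\,dz=\Theta .$$

The result is $\int_0^1\mathbb E[(\mathbb E_t\Theta)^2]\,dt$. Fubini's theorem applies because the same computation with the total variation measure of $\rho$ gives at most $\mathbb E\|\rho\|^2$, which is finite by (4.6). This proves Proposition 2.1 and completes the proof of Theorem 2.1. □
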